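\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title[From linear to quadratic growth]{From linear to quadratic growth for algebras generated by commuting matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D(m,n)$ be the largest dimension of an algebra generated by $m$ commuting $n\times n$ matrices. Over every field, and uniformly in $m$ and $n$, we determine $\log(2D/n)$ and $\log(n^2/D)$ up to absolute constant factors. In particular, $D=n^{1+o(1)}$ exactly when $m=o(\log n)$, $D=n^{2-o(1)}$ exactly when $m/\log n\to\infty$, and $D$ has order $n^2$ exactly when $m$ is at least a positive power of $n$. Every exponent between $1$ and $2$ occurs in the range $m\asymp\log n$. The best exponent in the Bernstein--Kazhdan lemma is $2-\Theta(1/\log m)$.
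\end{abstract}

\maketitle

\section{Introduction}

Let $\F$ be a field. This paper studies, as a function of both of its variables, the number
\[
D(m,n)=\max\{\dim_\F\F[A_1,\ldots,A_m] : A_i\in\M_n(\F),\ A_iA_j=A_jA_i\}.
\]
Algebras are unital, $\N$ contains $0$, and $\log$ is the natural logarithm. We write $f\asymp g$ if $f/g$ lies between two positive constants.

\subsection*{A fixed number of generators}
One Jordan block shows that $D(m,n)\ge n$. Equality holds for $m=1$ by Cayley--Hamilton, and for $m=2$ by the theorem of Motzkin--Taussky \cite{MT} and Gerstenhaber \cite{Ger}. The case $m=3$ is the Gerstenhaber problem, and equality fails for $m=n=4$. Bergman \cite[\S6]{Berg} asked whether $c_m(\F)=\sup_nD(m,n)/n$ is bounded in terms of $m$. Li, Luo, Song and Zeng \cite{LLSZ} proved that it is, and that $c_m(\F)^{1/m}\to2$. Their examples and the improved upper bound of Luo, Song and Zeng \cite{LSZ} give
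\begin{equation}\label{eq:known}
\binom{m-2}{\lfloor (m-2)/2\rfloor}\le c_m(\F)\le\frac{\Gamma(m)}{\Gamma((m+1)/2)^2}\qquad(m\ge4).
\end{equation}
Both sides have order $2^m/\sqrt m$.

\subsection*{A growing number of generators}
With no restriction on $m$, the maximum is $\lfloor n^2/4\rfloor+1$, by Schur \cite{Sch} and Jacobson \cite{Jac}. An estimate that involves both $m$ and $n$ enters the proof of Bernstein's uniform admissibility theorem. This is the Bernstein--Kazhdan lemma,
\begin{equation}\label{eq:BK}
D(m,n)\le n^{2-2^{1-m}},
\end{equation}
stated for complex matrices in \cite{Ber} and \cite[\S4.10]{BZ}. Kemarsky \cite{Kem} obtained the bound $(m+1)n^{2-2/(m+1)}$.

Fix $\eta>0$. If $m\ge(1+\eta)\log_2n$ and $n$ is large, then each of the three upper bounds involving $m$ is weaker than Schur's. They leave open, for instance, whether $2\log_2n$ commuting matrices can generate an algebra of dimension comparable to $n^2$. We are led to the following.

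\begin{question}
How does $D(m,n)$ pass from linear to quadratic growth as $m$ increases with $n$? What is the best exponent in \eqref{eq:BK}?
\end{question}

\subsection*{Uniform bounds}
Our main result covers all $m$ and $n$.

\begin{theorem}\label{thm:main}
Let $\F$ be any field, and let $m\ge1$ and $n\ge2$.
\begin{enumerate}[(i)]
\item For every real $k>0$,
\[
n\le\frac{(m+k)^{m+k}}{m^m\,k^k}\quad\Longrightarrow\quad
D(m,n)\le\frac{(m+2k)^{m+2k}}{m^m\,(2k)^{2k}}.
\]
\item With absolute implied constants,
\[
\log\frac{2D(m,n)}{n}\asymp\min\{m,\log n\},\qquad
\log\frac{n^2}{D(m,n)}\asymp1+\frac{\log n}{\log(2+m/\log n)}.
\]
\item There is a concave increasing bijection $\beta=\beta_\F:(0,\infty)\to(1,2)$ such that
\[
D(m,n)=n^{\beta(c)+o(1)}\qquad\text{whenever } n\to\infty\text{ and } m/\log n\to c.
\]
It satisfies $\beta(c)=1+c\log2+o(c)$ as $c\to0$, and
\[
\frac{2-o(1)}{\log_2c}\le2-\beta(c)\le\frac{4}{\log_2c}\qquad\text{as } c\to\infty.
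\]
\end{enumerate}
\end{theorem}

For example, when $n=2^m$, taking $k=0.295\,m$ in (i) gives $D(m,n)\le n^{1.52}$, whereas \eqref{eq:known} gives a bound of order $n^2/\sqrt{\log n}$. The theorem also locates the thresholds.

\begin{corollary}\label{cor:thresholds}
Let $n\to\infty$ and $m=m(n)\ge1$.
\begin{enumerate}[(i)]
\item $D(m,n)=n^{1+o(1)}$ if and only if $m=o(\log n)$. If $m\to\infty$, this is also equivalent to $D(m,n)=2^{(1+o(1))m}\,n$.
\item $D(m,n)=n^{2-o(1)}$ if and only if $m/\log n\to\infty$.
\item $D(m,n)\asymp n^2$ if and only if $m\ge n^\alpha$ for some $\alpha>0$ and all large $n$.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{cor:BK}
Let $\varepsilon_m$ be the largest number such that $D(m,n)\le n^{2-\varepsilon_m}$ for all $n$. Then, as $m\to\infty$,
\[
\frac{2-o(1)}{\log_2m}\le\varepsilon_m\le\frac{4}{\log_2m}.
\]
\end{corollary}

\begin{remark}
We do not address the Gerstenhaber problem, and we do not close the gap in \eqref{eq:known}. For fixed $m$ and large $n$, the upper bound there is stronger than Theorem~\ref{thm:main}(i) by a factor of order $\sqrt m$. Nor do we compute $\beta$ exactly, or decide between the constants $2$ and $4$ above. We expect $4$ to be correct.
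\end{remark}

\subsection*{Sketch of the proof}
(i) The first ingredient comes from \cite{LLSZ}: a commutative subalgebra $R$ of $\M_n(\F)$ has a square-zero ideal of codimension at most $n$. As in that paper, we pass to leading monomials. We obtain a set $S$ of at most $n$ monomials such that, however a standard monomial of $R$ is written as a product of two monomials, one factor lies in $S$.

At this point \cite{LLSZ} and \cite{LSZ} use a Minkowski inequality for colengths, which costs a factor exponential in $m$. We use entropy instead. Choose a standard monomial uniformly at random, and assign each occurrence of a variable in it to the first or the second factor by tossing a fair coin. The first factor lies in $S$ with probability at least $1/2$. Applied to the tensor powers of $R$, this shows that the first factor has entropy at most $\log n$. (Tensor powers are used to remove a factor $2$ in \cite{LSZ} as well.) The second ingredient, an inequality of De Palma, Trevisan and Giovannetti \cite{DTG}, then bounds the entropy of the original monomial, which is $\log\dim_\F R$.

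(ii), (iii) The lower bounds come from tensor products. When $m$ is large compared with $\log n$, the factors are Schur's algebras, about $2\log n/\log(m/\log n)$ in number. When $m$ is small compared with $\log n$, the sharp rate comes from the examples of \cite{LLSZ}. Adjoining a root of one generator adjusts the size of the matrices without changing the number of generators.

\section{Proof of Theorem \ref{thm:main}(i)}

Let $A_1,\ldots,A_m\in\M_n(\F)$ commute, and put $V=\F^n$ and $R=\F[A_1,\ldots,A_m]$. The dimension of $R$ is unchanged by an extension of the field, so in this section we assume that $\F$ is infinite.

\subsection{Maximal-rank ingredient}
The following consequence of the Flanders--Atkinson lemma is \cite[Lemma 2.5]{LLSZ}. We recall the argument.

\begin{lemma}\label{lem:squarezero}
There is an ideal $J\subset R$ with $J^2=0$ and $\dim_\F R/J\le n$.
\end{lemma}
\begin{proof}
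Take $v\in V$ with $r=\dim_\F Rv$ as large as possible, and put $J=\{a\in R:av=0\}$. Then $\dim_\F R/J=r\le n$. Choose $b_1,\ldots,b_r\in R$ so that the $b_iv$ form a basis of $Rv$. Let $a\in J$ and $w\in V$. For $t\in\F\setminus\{0\}$, the $r+1$ vectors
\[
b_1(v+tw),\ \ldots,\ b_r(v+tw),\ aw=t^{-1}a(v+tw)
\]
lie in $R(v+tw)$, so they are dependent. Dependence is expressed by polynomial equations in $t$, and $\F$ is infinite. Hence $b_1v,\ldots,b_rv,aw$ are dependent too, that is, $aw\in Rv$. Thus $JV\subset Rv$, and $J^2V\subset RJv=0$.
\end{proof}

Order monomials lexicographically. For an ideal $I$ of $P=\F[x_1,\ldots,x_m]$, let $\B(I)$ be the set of $\alpha\in\N^m$ such that $x^\alpha$ is not the leading monomial of a nonzero element of $I$. The corresponding \emph{standard monomials} form a basis of $P/I$ \cite[Chapter 5, \S3]{CLO}. Write $R=P/Q$, with $x_i$ mapping to $A_i$, and put $\B=\B(Q)$. Thus $|\B|=\dim_\F R$.

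\begin{lemma}\label{lem:cover}
For every $q\ge1$ there is a set $S_q\subset\N^{mq}$ with $|S_q|\le n^q$ and the following property: if $\mu,\nu\in\N^{mq}$ and $\mu+\nu\in\B^q$, then $\mu\in S_q$ or $\nu\in S_q$.
\end{lemma}
\begin{proof}
First let $q=1$. Let $I\subset P$ be the inverse image of the ideal $J$ of Lemma~\ref{lem:squarezero}, and put $S_1=\B(I)$. Then $|S_1|\le n$ and $I^2\subset Q$. If $\mu,\nu\notin S_1$, then $x^\mu$ and $x^\nu$ are the leading monomials of two elements of $I$. Their product lies in $Q$ and has leading monomial $x^{\mu+\nu}$. So $\mu+\nu\notin\B$.

For general $q$, the algebra $R^{\otimes q}$ is a subalgebra of $\M_n(\F)^{\otimes q}=\M_{n^q}(\F)$, generated by $q$ copies of $A_1,\ldots,A_m$. Let $Q_q$ be its ideal of relations in the polynomial ring in $q$ consecutive blocks of $m$ variables. It contains a copy of $Q$ in each block, so $\B(Q_q)\subset\B^q$. Both sets have $(\dim_\F R)^q$ elements, so they are equal. Now apply the first paragraph to $R^{\otimes q}$.
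\end{proof}

\subsection{Entropy ingredient}
Our random variables take finitely many values. We write
\[
H(X)=-\sum_x\Prob(X=x)\log\Prob(X=x)
\]
for Shannon entropy. Let $X=(X_1,\ldots,X_m)$ take values in $\N^m$. Its \emph{thinning} is the vector $Y=(Y_1,\ldots,Y_m)$ in which $Y_i$ is the number of heads in $X_i$ tosses of a fair coin. All tosses are independent of each other and of $X$. Exchanging heads and tails shows that $Y$ and $X-Y$ have the same distribution.

\begin{proposition}\label{prop:entropy}
If $X$ takes values in $\B$ and $Y$ is its thinning, then $H(Y)\le\log n$.
\end{proposition}
\begin{proof}
Take $q$ independent copies of $(X,Y)$ and concatenate them to form $X^{(q)},Y^{(q)}\in\N^{mq}$. Since $X^{(q)}\in\B^q$, Lemma~\ref{lem:cover} shows that one of $Y^{(q)}$ and $X^{(q)}-Y^{(q)}$ always lies in $S_q$. These two vectors have the same distribution. Therefore
\[
\Prob\bigl(Y^{(q)}\in S_q\bigr)\ge\tfrac12.
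\]
Fix $\eta>0$, put $p_q(y)=\Prob(Y^{(q)}=y)$, and let
\[
T_q=\{y\in\N^{mq}:p_q(y)\le e^{-q(H(Y)-\eta)}\}.
\]
The variable $-\log p_q(Y^{(q)})$ is a sum of $q$ independent, identically distributed, bounded variables of mean $H(Y)$. By the weak law of large numbers, $\Prob(Y^{(q)}\in T_q)\ge3/4$ for large $q$. For such $q$,
\[
\tfrac14\le\Prob\bigl(Y^{(q)}\in S_q\cap T_q\bigr)\le n^qe^{-q(H(Y)-\eta)}.
\]
Take $q$-th roots, let $q\to\infty$, and then let $\eta\to0$.
\end{proof}

Define
\[
g(x)=(1+x)\log(1+x)-x\log x\quad(x>0),\qquad g(0)=0.
\]
This is the entropy of the geometric distribution on $\N$ with mean $x$. Since $g'(x)=\log(1+1/x)$, it is a strictly concave increasing bijection of $[0,\infty)$. Put
\[
\psi(y)=g\bigl(2g^{-1}(y)\bigr)\qquad(y\ge0).
\]
We use the following result of \cite{DTG}, which is also stated as \cite[Theorem 5.21]{DeP}.

\begin{theorem}[De Palma--Trevisan--Giovannetti]\label{thm:DTG}
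If $X$ takes values in $\N$ and $Y$ is its thinning, then
\[
H(Y)\ge g\bigl(\tfrac12g^{-1}(H(X))\bigr).
\]
Equivalently, $H(X)\le\psi(H(Y))$.
\end{theorem}

The extension to vectors is a standard argument, going back to Wyner and Ziv \cite{WZ} in the binary case. We give it in full.

\begin{lemma}\label{lem:concave}
The function $\psi$ is continuous, increasing and concave, and $\psi(0)=0$.
\end{lemma}
\begin{proof}
Only concavity needs proof. For $x>0$ put $s=\log(1+1/x)$. Then
\[
\psi'(g(x))=\frac{2g'(2x)}{g'(x)}=\frac2s\log\frac{1+e^s}{2}.
\]
The function $s\mapsto\log((1+e^s)/2)$ is convex and vanishes at $0$, so the right side increases with $s$. As $x$ increases, $s$ decreases and $g(x)$ increases. Hence $\psi'$ is decreasing.
\end{proof}

\begin{lemma}\label{lem:vector}
If $X$ takes values in $\N^m$ and $Y$ is its thinning, then
\[
H(X)\le m\,\psi\bigl(H(Y)/m\bigr).
\]
\end{lemma}
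\begin{proof}
Write $X_{<i}=(X_1,\ldots,X_{i-1})$, and similarly for $Y$. Conditionally on $X_{<i}=a$, the variable $Y_i$ is the thinning of $X_i$. Theorem~\ref{thm:DTG} and Jensen's inequality give
\[
H(X_i\mid X_{<i})\le\sum_a\Prob(X_{<i}=a)\,\psi\bigl(H(Y_i\mid X_{<i}=a)\bigr)
\le\psi\bigl(H(Y_i\mid X_{<i})\bigr).
\]
Given $X_{<i}$, the vector $Y_{<i}$ depends only on the tosses for the first $i-1$ coordinates, so it is conditionally independent of $Y_i$. Hence
\[
H(Y_i\mid X_{<i})=H(Y_i\mid X_{<i},Y_{<i})\le H(Y_i\mid Y_{<i}).
\]
By the chain rule and Lemma~\ref{lem:concave},
\[
H(X)=\sum_{i=1}^mH(X_i\mid X_{<i})\le\sum_{i=1}^m\psi\bigl(H(Y_i\mid Y_{<i})\bigr)\le m\,\psi\bigl(H(Y)/m\bigr).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(i)}
\begin{proof}
Let $X$ be uniformly distributed on $\B$, so that $H(X)=\log\dim_\F R$. Combining Proposition~\ref{prop:entropy} with Lemma~\ref{lem:vector}, and maximizing over $R$, we obtain
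\begin{equation}\label{eq:upper}
\log D(m,n)\le m\,\psi\Bigl(\frac{\log n}{m}\Bigr).
\end{equation}
The hypothesis of (i) says that $\log n\le m\,g(k/m)$. Since $\psi$ is increasing, \eqref{eq:upper} gives $\log D(m,n)\le m\,g(2k/m)$, which is the conclusion.
\end{proof}

\begin{remark}
Let $\m=(x_1,\ldots,x_m)$. The algebra $P/\m^{2k+1}$ has dimension $\binom{m+2k}{m}$ and a square-zero ideal of codimension $\binom{m+k}{m}$. Up to factors polynomial in $m+k$, these are the two expressions in Theorem~\ref{thm:main}(i). An improvement of the exponent would therefore need more than the conclusion of Lemma~\ref{lem:squarezero}.
\end{remark}

\section{Proof of Theorem \ref{thm:main}(ii)}

From now on $\F$ is again arbitrary.

\subsection{Preliminaries}
For $c>0$ put $b(c)=c\,\psi(1/c)$. Then \eqref{eq:upper} reads
\begin{equation}\label{eq:exponent}
D(m,n)\le n^{b(m/\log n)}\qquad(n\ge2).
\end{equation}

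\begin{lemma}\label{lem:b}
\leavevmode
\begin{enumerate}[(i)]
\item The function $g(2x)-g(x)$ increases strictly from $0$ to $\log2$ on $(0,\infty)$.
\item The function $b$ is continuous and nondecreasing, and
\[
1<b(c)<\min\{2,\ 1+c\log2\}.
\]
\item $2-b(c)\sim2/\log_2c$ as $c\to\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The derivative is $2\log(1+\frac1{2x})-\log(1+\frac1x)>0$. The limit at infinity is $\log2$, because $g(x)=\log x+1+o(1)$ there.

(ii) By Lemma~\ref{lem:concave}, $\psi(y)/y$ is continuous and nonincreasing. This gives the first assertion. Put $x=g^{-1}(1/c)$. Then
\[
b(c)=\frac{g(2x)}{g(x)}=1+c\bigl(g(2x)-g(x)\bigr).
\]
The bounds follow from (i) and from the strict concavity of $g$.

(iii) As $c\to\infty$ we have $x\to0$ and $g(x)=x\log(1/x)+x+O(x^2)$. Thus $\log c=-\log g(x)\sim\log(1/x)$, and
\[
2-b(c)=\frac{2g(x)-g(2x)}{g(x)}=\frac{2x\log2+O(x^2)}{g(x)}\sim\frac{2\log2}{\log c}.\qedhere
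\]
\end{proof}

\begin{lemma}\label{lem:operations}
\leavevmode
\begin{enumerate}[(i)]
\item $D(m,n)$ is nondecreasing in each variable.
\item $D(m+m',nn')\ge D(m,n)D(m',n')$.
\item $D(m,ln)\ge l\,D(m,n)$ for every integer $l\ge1$.
\item If $q\ge0$ is an integer, $m\ge qm_0$ and $n\ge n_0^q$, then
\[
\frac{2D(m,n)}{n}\ge\Bigl(\frac{D(m_0,n_0)}{n_0}\Bigr)^q.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Add a zero generator, or add a zero row and column to every generator.

(ii) The tensor product of the two algebras is generated by the matrices $A_i\otimes1$ and $1\otimes A'_j$.

(iii) Let $R=\F[A_1,\ldots,A_m]$ act on $V=\F^n$, and put
\[
R'=R[t]/(t^l-A_1),\qquad V'=R'\otimes_RV=\bigoplus_{i=0}^{l-1}t^i\otimes V.
\]
Then $\dim_\F R'=l\dim_\F R$ and $\dim_\F V'=ln$, and $R'$ is generated by the $m$ elements $t,A_2,\ldots,A_m$. If $\sum_{i<l}a_it^i$, with $a_i\in R$, kills $1\otimes V$, then every $a_i$ kills $V$ and so is zero. Hence $R'$ acts faithfully on $V'$.

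(iv) For $q=0$ use $D(m,n)\ge n$. Otherwise put $l=\lfloor n/n_0^q\rfloor\ge n/(2n_0^q)$. By (i)--(iii), $D(m,n)\ge l\,D(m_0,n_0)^q$.
\end{proof}

\subsection{Products of Schur's algebras}
The $p^2$ matrix units in the upper right $p\times p$ block of $\M_{2p}(\F)$ have all products zero. Therefore
\begin{equation}\label{eq:schur}
D(p^2,2p)\ge p^2+1.
\end{equation}

\begin{lemma}\label{lem:product}
If $d\ge1$ is an integer and $m\ge d\,n^{2/d}$, then $D(m,n)\ge4^{-d-1}n^2$.
\end{lemma}
\begin{proof}
If $n<2^d$, the right side is less than $1$. Otherwise put $p=\lfloor n^{1/d}/2\rfloor\ge1$ and
\[
N_j=(2p)^{d-j}(2p+2)^j\qquad(0\le j\le d).
\]
We have $N_0\le n<N_d$ and $N_{j+1}\le2N_j$, so $n/2<N_j\le n$ for some $j$. Take the tensor product of $d-j$ algebras from \eqref{eq:schur} with parameter $p$ and $j$ of them with parameter $p+1$. It lies in $\M_{N_j}(\F)$, and it has at most
\[
d(p+1)^2\le d(2p)^2\le d\,n^{2/d}\le m
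\]
generators. Its dimension is at least $p^{2(d-j)}(p+1)^{2j}=4^{-d}N_j^2>4^{-d-1}n^2$.
\end{proof}

\begin{proposition}\label{prop:lower}
If $n\ge2$ and $c=m/\log n\ge e^4$, then
\[
D(m,n)\ge\tfrac1{16}\,n^{2-4/\log_2c}.
\]
\end{proposition}
\begin{proof}
For $n\le16$ this follows from $D(m,n)\ge n$. Let $n>16$ and $d=\lceil2\log n/\log c\rceil$. Then $n^{2/d}\le c$ and $d\le\frac12\log n+1\le\log n$. Hence $d\,n^{2/d}\le m$, and Lemma~\ref{lem:product} gives
\[
D(m,n)\ge4^{-2-2\log n/\log c}\,n^2=\tfrac1{16}\,n^{2-4/\log_2c}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(ii)}
\begin{proof}
Write $D=D(m,n)$, $c=m/\log n$ and $u=\min\{m,\log n\}$. Note that $u\ge\log2$.

By \eqref{eq:exponent} and Lemma~\ref{lem:b}(ii), $D\le\min\{2^mn,n^2\}$. Thus $\log(2D/n)\le2u$. In the other direction, apply Lemma~\ref{lem:operations}(iv) with $m_0=n_0=4$ and $q=\lfloor u/4\rfloor$. Since $D(4,4)\ge5$ and $D\ge n$,
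\[
\log\frac{2D}{n}\ge\max\{1,q\}\log\frac54\ge\frac u8\log\frac54.
\]
This proves the first estimate.

For the second, \eqref{eq:exponent} gives $\log(n^2/D)\ge(2-b(c))\log n$. By Lemma~\ref{lem:b}, the function $(2-b(c))\log(2+c)$ is continuous and positive on $(0,\infty)$, with limits $\log2$ at $0$ and $2\log2$ at infinity. It is therefore bounded below by an absolute constant $\kappa>0$. The Schur--Jacobson bound gives $D\le\lfloor n^2/4\rfloor+1\le n^2/2$. Hence
\[
\log\frac{n^2}{D}\ge\max\Bigl\{\log2,\ \frac{\kappa\log n}{\log(2+c)}\Bigr\}.
\]
It remains to bound $\log(n^2/D)$ from above. If $c<e^4$, then $\log(2+c)\le5$, and $D\ge n$ gives
\[
\log\frac{n^2}{D}\le\log n\le\frac{5\log n}{\log(2+c)}.
\]
If $c\ge e^4$, then $\log(2+c)\le2\log c$, and Proposition~\ref{prop:lower} gives
\[
\log\frac{n^2}{D}\le\log16+\frac{8\log2\cdot\log n}{\log(2+c)}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}(iii)}

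\subsection{Preliminaries}
For $c>0$ define
\begin{equation}\label{eq:beta}
\beta(c)=1+\sup_{m_0\ge1,\ n_0\ge2}\ \min\Bigl\{\frac{c}{m_0},\frac1{\log n_0}\Bigr\}\log\frac{D(m_0,n_0)}{n_0}.
\end{equation}
Every term under the supremum lies in $[0,1]$.

\begin{lemma}\label{lem:limit}
If $n\to\infty$ and $m/\log n\to c\in(0,\infty)$, then
\[
\frac{\log D(m,n)}{\log n}\to\beta(c).
\]
\end{lemma}
\begin{proof}
Fix $m_0\ge1$ and $n_0\ge2$, and apply Lemma~\ref{lem:operations}(iv) with
\[
q=\Bigl\lfloor\min\Bigl\{\frac m{m_0},\frac{\log n}{\log n_0}\Bigr\}\Bigr\rfloor.
\]
Here $q/\log n\to\min\{c/m_0,1/\log n_0\}$. Taking the supremum over $m_0,n_0$ shows that the lower limit is at least $\beta(c)$. Conversely, the choice $(m_0,n_0)=(m,n)$ in \eqref{eq:beta} gives
\[
\beta(c)-1\ge\min\Bigl\{\frac{c\log n}{m},1\Bigr\}\Bigl(\frac{\log D(m,n)}{\log n}-1\Bigr).
\]
The first factor on the right tends to $1$, so the upper limit is at most $\beta(c)$.
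\end{proof}

We also need the theorem of Li, Luo, Song and Zeng that $c_m(\F)^{1/m}\to2$ for every field \cite[Theorem 1.1(ii)]{LLSZ}. It implies that for each $\eta\in(0,1)$ there are $m_0\ge1$ and $n_0\ge2$ with
\begin{equation}\label{eq:seed}
D(m_0,n_0)\ge(2-\eta)^{m_0}n_0.
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}(iii)}
\begin{proof}
Lemma~\ref{lem:limit} is the assertion $D(m,n)=n^{\beta(c)+o(1)}$. Together with \eqref{eq:exponent} and Proposition~\ref{prop:lower}, it gives
\[
\beta(c)\le b(c)\quad(c>0),\qquad \beta(c)\ge2-\frac4{\log_2c}\quad(c>e^4).
\]
By Lemma~\ref{lem:b}, it follows that $\beta(c)<\min\{2,1+c\log2\}$ and that the stated estimates hold as $c\to\infty$. Taking $m_0=n_0=4$ in \eqref{eq:beta} shows that $\beta(c)>1$. Taking $m_0,n_0$ as in \eqref{eq:seed} shows that $\beta(c)\ge1+c\log(2-\eta)$ for $c\le m_0/\log n_0$. Since $\eta$ is arbitrary, $\beta(c)=1+c\log2+o(c)$ as $c\to0$.

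To prove concavity, let $c_1,c_2>0$, and let $\lambda_1,\lambda_2>0$ have sum $1$. Put $n_i=\lceil e^{\lambda_iT}\rceil$ and $m_i=\lceil c_i\lambda_iT\rceil$. By Lemma~\ref{lem:operations}(ii),
\[
\log D(m_1+m_2,n_1n_2)\ge\log D(m_1,n_1)+\log D(m_2,n_2).
\]
Divide by $T$ and let $T\to\infty$. Lemma~\ref{lem:limit} gives
\[
\beta(\lambda_1c_1+\lambda_2c_2)\ge\lambda_1\beta(c_1)+\lambda_2\beta(c_2).
\]
So $\beta$ is concave, and hence continuous. If $\beta(c_2)\le\beta(c_1)$ for some $c_1<c_2$, concavity would force $\beta(c)\le\beta(c_2)<2$ for all $c\ge c_2$. This contradicts $\beta(c)\to2$. Thus $\beta$ is strictly increasing, with limits $1$ and $2$ at the two ends of $(0,\infty)$.
\end{proof}

\subsection{Proofs of the corollaries}
\begin{proof}[Proof of Corollary \ref{cor:thresholds}]
The first equivalence in (i) follows from the first estimate of Theorem~\ref{thm:main}(ii). Parts (ii) and (iii) follow from the second estimate: its right side is $o(\log n)$ exactly when $m/\log n\to\infty$, and it is bounded exactly when $\liminf\log m/\log n>0$.

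Now let $m\to\infty$. Suppose that $m=o(\log n)$. Take $m_0,n_0$ as in \eqref{eq:seed}, and put $q=\lfloor m/m_0\rfloor$. Then $n_0^q\le n$ for large $n$, so Lemma~\ref{lem:operations}(iv) and the bound $D(m,n)\le2^mn$ give
\[
\tfrac12(2-\eta)^{m-m_0}\le\frac{D(m,n)}{n}\le2^m.
\]
As $\eta$ is arbitrary, $D(m,n)=2^{(1+o(1))m}n$. Suppose instead that $m\ge c\log n$ along a subsequence, for some $c>0$, and put $x=g^{-1}(1/c)$. Along this subsequence, \eqref{eq:upper} and Lemma~\ref{lem:b}(i) give
\[
\frac1m\log\frac{D(m,n)}{n}\le g(2x)-g(x)<\log2.
\]
So $D(m,n)=2^{(1+o(1))m}n$ fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:BK}]
For $n\ge2$ we have $m/\log n\le2m$. By \eqref{eq:exponent} and Lemma~\ref{lem:b},
\[
\varepsilon_m\ge2-b(2m)=\frac{2-o(1)}{\log_2m}.
\]
Conversely, let $m\ge2$, $p=\lfloor\sqrt m\rfloor$ and $n=2p\ge\sqrt m$. By \eqref{eq:schur}, $D(m,n)>n^2/4$. Hence $\varepsilon_m\le2/\log_2n\le4/\log_2m$.
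\end{proof}

\end{document}
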